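\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title[K\"ahler moduli of Calabi--Yau manifolds]
{K\"ahler moduli of Calabi--Yau manifolds: curvature bounds and Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 32Q15, 53A15, 55S30}
\keywords{K\"ahler cone, Hodge metric, Calabi--Yau manifolds, Aronhold invariant, Massey products}

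\begin{document}

\begin{abstract}
We disprove Wilson's conjecture that the space of K\"ahler classes of volume one on a Calabi--Yau $n$-fold has sectional curvature at least $-\frac12 n(n-1)$. For each $n\geq 3$, we give a simply connected Calabi--Yau $n$-fold for which this curvature takes every real value. The conjecture already fails for threefolds with $h^{1,1}=3$, the smallest possible value, and for another Calabi--Yau threefold even the scalar curvature is unbounded below.

We also show that every projective threefold has a blow-up for which the sectional curvature has no lower bound, and we express the curvature of a threefold's K\"ahler moduli by triple Massey products on Sasakian $7$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The K\"ahler classes of a compact K\"ahler manifold $X$ of complex dimension $n$ form an open convex cone $\cK\subset H^{1,1}(X,\R)$. The \emph{normalised K\"ahler moduli space} of $X$ is the hypersurface $\cK_1=\{\omega\in\cK:\omega^n=1\}$. By the Hodge index theorem, the formula
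$$
g_\omega(u,v)=-\,\omega^{n-2}\,u\,v
$$
defines a Riemannian metric on $\cK_1$, called the \emph{Hodge metric}. It was studied by Huybrechts \cite{Hu} and Wilson \cite{W1}. If $X$ is a surface or an irreducible hyperk\"ahler manifold, then $g$ has constant negative curvature. If $X$ is a complex torus, then $\cK_1$ is the symmetric space $\mathrm{SL}(n,\C)/\mathrm{SU}(n)$.

Guided by mirror symmetry, Wilson developed in \cite{W1} an analogue for $\cK_1$ of the Weil--Petersson theory of complex moduli. He asked for which $X$ the sectional curvature $K$ of $\cK_1$ satisfies
\begin{equation}\label{eq:wilson}
-\tfrac12\,n(n-1)\;\leq\;K\;\leq\;0,
\end{equation}
and he conjectured that both inequalities hold for Calabi--Yau manifolds, and probably much more widely. For threefolds with $h^{1,1}=3$, he proved that $K+\frac94$ has the sign of the Aronhold invariant $S$ of the cubic intersection form, and he checked \eqref{eq:wilson} on a large number of examples.

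The upper bound is now known to be false. Counterexamples are the Calabi--Yau Weierstrass fibrations over Hirzebruch surfaces, pointed out by Wilson \cite{W2} and studied by Trenner and Wilson \cite{TW}. These threefolds have $h^{1,1}=3$ and $S>0$, so they satisfy the lower bound. Their curvature becomes large near the contraction of a surface to a point, and Wilson observes in \cite{W2} that such a contraction forces $S\geq0$ for any Calabi--Yau threefold with $h^{1,1}=3$. Further work on metrics on the K\"ahler cone is due to Totaro \cite{To}, Magn\'usson \cite{Ma} and Wang \cite{Wa}. Divergences of the scalar curvature have been analysed in the physics literature by Blanco, Marchesano and Melotti \cite{BMM}. As far as we know, the lower bound in \eqref{eq:wilson} has remained open, for Calabi--Yau manifolds as well as for arbitrary K\"ahler manifolds.

Our purpose is to show that the lower bound is false in every dimension $n\geq3$, and that no other constant can take its place. By a \emph{Calabi--Yau $n$-fold} we mean a simply connected projective manifold with trivial canonical bundle and with $h^{p,0}=0$ for $0<p<n$.

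In Section \ref{sec:point} (Theorem \ref{th:point}), we determine the leading behaviour of the curvature when a surface $E$ in a threefold $X$ shrinks to a point. Besides the positive divergence found in \cite{W2,TW}, there is a slower negative one, which appears as soon as the image of $H^{1,1}(X,\R)$ in $H^{1,1}(E,\R)$ has dimension at least $3$. It follows that the lower bound fails in every birational class of projective threefolds (Corollary \ref{cor:birational}). We then construct, for each $n\geq3$, a Calabi--Yau $n$-fold for which $K$ takes all real values (Theorem \ref{th:all-values}).

These examples have $h^{1,1}\geq4$. In Section \ref{sec:three} we treat the case $h^{1,1}=3$, from which most of the evidence for the conjecture came. Here we use two surfaces which shrink to the same rational curve. We prove that the crepant resolution of a general complete intersection of degrees $4$ and $8$ in $\mathbb{P}(1,1,2,2,3,3)$ has $h^{1,1}=3$ and $S<0$, and that its curvature takes values arbitrarily close to $-18$, whereas the conjectured bound is $-3$ (Theorem \ref{th:rank-three}). A related construction gives a Calabi--Yau threefold for which the scalar curvature of $\cK_1$ is unbounded below (Theorem \ref{th:scalar}).

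The quantity $K+\frac94$ also has a topological meaning. An integral K\"ahler class $\omega$ on a threefold is the Euler class of a circle bundle whose total space is a Sasakian $7$-manifold. Massey products on such manifolds were computed in \cite{BFMT,MT}. We observe that, up to an explicit factor, they equal $K+\frac94$ at $\omega$ (Proposition \ref{prop:massey}).

Section \ref{sec:metric} collects the known curvature formulae that we need. Sections \ref{sec:point}, \ref{sec:three} and \ref{sec:scalar} contain the counterexamples, and Section \ref{sec:massey} deals with Massey products.

\section{The Hodge metric on the K\"ahler cone}\label{sec:metric}

Here we fix the notation and recall some results from \cite{To,W1}. Put $V=H^{1,1}(X,\R)$ and $F(\omega)=\omega^n$ for $\omega\in V$. Classes of top degree are identified with their integrals, and a divisor is denoted by the same symbol as its class. A class $u\in V$ is \emph{primitive} for $\omega$ if $\omega^{n-1}u=0$. These classes form the tangent space at $\omega$ to the level set of $F$.

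\begin{lemma}[{\cite[Theorem 1]{Lo}, \cite[Lemma 2.4]{To}}]\label{lem:log}
The cone $\cK$, with the metric given by the Hessian of $-\log F$, is isometric to the Riemannian product of $\R$ and $(\cK_1,\,n(n-1)g)$.
\end{lemma}

\subsection*{Threefolds}
Let $n=3$. Each $\omega\in V$ defines a symmetric bilinear form $Q_\omega(u,v)=\omega uv$ on $V$. The \emph{index cone} $\cI$ is the open set of those $\omega$ for which $\omega^3>0$ and $Q_\omega$ has signature $(1,h^{1,1}-1)$. It contains $\cK$, and the Hodge metric extends by the same formula to $\cI_1=\{\omega\in\cI:\omega^3=1\}$.

For $\omega\in\cI$, let $\la\ ,\ \ra_\omega$ be the bilinear form on $V^*$ dual to $Q_\omega$. We regard a product $uv$ as the element $w\mapsto uvw$ of $V^*$, and we set
\begin{align*}
R_\omega(u,v)&=\la u^2,v^2\ra_\omega-\la uv,uv\ra_\omega,\\
\Delta_\omega(u,v)&=Q_\omega(u,u)\,Q_\omega(v,v)-Q_\omega(u,v)^2 .
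\end{align*}
Since $\la\omega u,\phi\ra_\omega=\phi(u)$ for all $\phi\in V^*$, expanding gives
\begin{equation}\label{eq:shift}
R_\omega(u+\lambda\omega,v)=R_\omega(u,v),\qquad\lambda\in\R.
\end{equation}
If $u,v$ are linearly independent and primitive for $\omega$, we write $K_\omega(u,v)$ for the sectional curvature of the plane they span, at the point of $\cI_1$ proportional to $\omega$.

\begin{proposition}[{\cite[Section 2]{To}}]\label{prop:formula}
With this notation,
\begin{equation}\label{eq:K}
K_\omega(u,v)=-\frac94+\frac{\omega^3}{4}\,\frac{R_\omega(u,v)}{\Delta_\omega(u,v)} .
\end{equation}
\end{proposition}

\begin{proof}
The forms $-Q_\omega$ define a pseudo-Riemannian metric on $\cI$, namely the Hessian of $-F/6$. By the curvature formula for Hessian metrics \cite[Section 2]{To}, its sectional curvature on the plane spanned by $u,v$ is $R_\omega(u,v)/(4\Delta_\omega(u,v))$. By \cite[Corollary 2.2]{To}, this equals $K_\omega(u,v)+\frac94$ when $\omega^3=1$. The right-hand side of \eqref{eq:K} does not change when $\omega$ is rescaled.
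\end{proof}

If $h^{1,1}=3$, then $\cI_1$ is a surface and we simply write $K_\omega$. In this case Wilson's formula \cite[Theorem 5.1]{W1} (see also \cite[Theorem 3.1]{To}) reads
\begin{equation}\label{eq:aronhold}
K_\omega=-\frac94+\frac S4\left(\frac{\omega^3}{\det Q_\omega}\right)^{2}.
\end{equation}
The determinant and the Aronhold invariant $S$ of $F$ are computed in the same basis of $V$, and $S$ is normalised so that $S(6xyz)=1$.

It is often easiest to evaluate \eqref{eq:K} on the boundary of $\cK$.

\begin{lemma}\label{lem:nef}
Let $H$ be a class in the closure of $\cK$ such that $H^3>0$ and $Q_H$ is non-degenerate. Then $H\in\cI$. Each sectional curvature at $H$ is a limit of sectional curvatures of $\cK_1$, and the same holds for the scalar curvature.
\end{lemma}

\begin{proof}
The signature is locally constant on non-degenerate forms, so $H\in\cI$. The remaining assertions hold because the Hodge metric is smooth on $\cI_1$ and $\cK_1$ is open in $\cI_1$.
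\end{proof}

\section{On the curvature near a contraction to a point}\label{sec:point}

We begin with a general criterion. Its first part is the phenomenon behind the examples of \cite{W2,TW}. The second part is the one which concerns the lower bound.

\begin{theorem}\label{th:point}
Let $X$ be a compact K\"ahler threefold and $E\subset X$ a smooth connected surface. Suppose that there is $H\in V$ such that $H^3>0$, $H|_E=0$ and $\omega_t=H-tE$ is a K\"ahler class for all small $t>0$. Let $r$ be the rank of the restriction map $V\to H^{1,1}(E,\R)$.
\begin{enumerate}
\item If $r\geq2$, the sectional curvature of $\cK_1$ is unbounded above.
\item If $r\geq3$, the sectional curvature of $\cK_1$ is also unbounded below, and it takes every real value.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q(u,v)=Euv$ and $e=E^3$, and write $Q_t$, $R_t$, $\Delta_t$ and $\la\ ,\ \ra_t$ for the objects attached to $\omega_t$. The class $-E|_E=t^{-1}\omega_t|_E$ is K\"ahler, so $e>0$. Hence
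$$
V=\R E\oplus W,\qquad W=\{w\in V:q(E,w)=0\}.
$$
The image of $W$ in $H^{1,1}(E,\R)$ has dimension $r-1$ and is orthogonal to a K\"ahler class. By the Hodge index theorem on $E$, the form $q|_W$ is negative semidefinite of rank $r-1$.

Since $H|_E=0$, we have $q(H,\cdot)=0=Q_0(E,\cdot)$. In particular $H\in W$. As $Q_t=Q_0-tq$, the decomposition of $V$ is $Q_t$-orthogonal, and $Q_t(E,E)=-te$.

We claim that $Q_0|_W$ is non-degenerate. Let $w$ be in its kernel. Then $Q_t(w,H)=0$ and $Q_t(w,w)=-t\,q(w,w)\geq0$. But $Q_t(H,H)=H^3>0$, so $Q_t$ is negative definite on the orthogonal complement of $H$ for small $t>0$. Thus $w=0$, as claimed. Consequently, for fixed $\phi,\psi\in V^*$,
\begin{equation}\label{eq:pole}
\la\phi,\psi\ra_t=-\frac{\phi(E)\,\psi(E)}{e\,t}+O(1)\qquad\text{as }t\to0 .
\end{equation}

Let $W_0=\{w\in W:H^2w=0\}$, so that $W=\R H\oplus W_0$. On $W_0$ the form $Q_0$ is negative definite and $q$ has rank $r-1$. Every $w\in W_0$ is primitive for all $\omega_t$, because $\omega_t^2w=H^2w+t^2E^2w=0$.

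Assume that $r\geq2$, and choose $v\in W_0$ with $q(v,v)<0$. The class $u_t=E-(t^2e/\omega_t^3)\,\omega_t$ is primitive for $\omega_t$. It satisfies $Q_t(u_t,v)=0$ and $Q_t(u_t,u_t)=-te+O(t^4)$. By \eqref{eq:shift} and \eqref{eq:pole},
$$
R_t(u_t,v)=R_t(E,v)=-\frac{q(v,v)}{t}+O(1).
$$
Therefore \eqref{eq:K} gives
$$
K_{\omega_t}(u_t,v)=\frac{H^3\,q(v,v)}{4e\,Q_0(v,v)}\cdot\frac1{t^2}+O(t^{-1}),
$$
which tends to $+\infty$.

Assume now that $r\geq3$. Then we can choose $u,v\in W_0$ spanning a plane on which $q$ is negative definite. The number $c=q(u,u)q(v,v)-q(u,v)^2$ is positive, and $R_t(u,v)=-c/(et)+O(1)$ by \eqref{eq:pole}. Hence
\begin{equation}\label{eq:negative}
K_{\omega_t}(u,v)=-\frac{H^3\,c}{4e\,\Delta_0(u,v)}\cdot\frac1t+O(1),
\end{equation}
which tends to $-\infty$ since $\Delta_0(u,v)>0$. Finally, the bundle of tangent $2$-planes of $\cK_1$ is connected, so the values of the sectional curvature form an interval.
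\end{proof}

\begin{corollary}\label{cor:birational}
Every smooth projective threefold $Y$ is birational to a smooth projective threefold for which the sectional curvature of $\cK_1$ takes every real value.
\end{corollary}

\begin{proof}
After blowing up two points, we may assume that $h^{1,1}(Y)\geq3$. Let $A$ be very ample, and take smooth surfaces $\Sigma\in|A|$ and $\Sigma'\in|2A|$ meeting transversally along a curve $C$. Let $X$ be the blow-up of $Y$ along $C$, with exceptional divisor $D$. The strict transforms $E$ of $\Sigma$ and $H$ of $\Sigma'$ are disjoint, and their classes are $A-D$ and $2A-D$. Thus $H|_E=0$ and
$$
H^3=H(A+E)^2=HA^2=2A^3>0 .
$$
The ideal sheaf of $C$ twisted by $2A$ is globally generated. So $X$ embeds in some $Y\times\CP^N$ in such a way that $H$ is the hyperplane class of the second factor. It follows that $H-tE=(1-t)H+tA$ is K\"ahler for $0<t<1$. Since $E\cong\Sigma$, the Lefschetz hyperplane theorem gives $r\geq h^{1,1}(Y)\geq3$, and Theorem \ref{th:point} applies.
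\end{proof}

We now turn to Calabi--Yau manifolds. Let $B=\CP^1\times\CP^1\times\CP^1$, let $h_1,h_2,h_3$ be the hyperplane classes of the factors, and put $h=h_1+h_2+h_3$. Consider the cone in $\CP^8$ over the Segre embedding of $B$, and let $G\subset\CP^8\times B$ be its blow-up at the vertex. The fourfold $G$ is a $\CP^1$-bundle over $B$. If $\xi$ is the hyperplane class of $\CP^8$, then the exceptional divisor $D\cong B$ has class $\xi-h$, and
$$
\xi|_D=0,\qquad \xi^4=\xi^3h=6,\qquad c_1(G)=\xi+D+2h=2\xi+h .
$$
Every combination of $\xi,h_1,h_2,h_3$ with positive coefficients is a K\"ahler class, and the anticanonical bundle of $G$ is very ample.

\begin{theorem}\label{th:all-values}
For $n\geq3$, let $X_n$ be a general anticanonical divisor in $G\times\CP^{n-3}$. Then $X_n$ is a Calabi--Yau $n$-fold, with $h^{1,1}=4$ if $n=3$ and $h^{1,1}=5$ if $n\geq4$, and the sectional curvature of its normalised K\"ahler moduli space takes every real value.
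\end{theorem}

\begin{proof}
By Bertini's theorem and adjunction, $X_n$ is smooth with trivial canonical bundle. By the Lefschetz hyperplane theorem, it is simply connected, it has $h^{p,0}=0$ for $0<p<n$, and its second cohomology is that of $G\times\CP^{n-3}$.

First let $n=3$. Since $c_1(G)|_D=h$, the surface $E=X_3\cap D$ is a smooth member of $|h|$ on $B$. Put $H=\xi|_{X_3}$. Then $H|_E=0$ and $H^3=(2\xi+h)\xi^3=18$. The class $H-tE$ is the restriction of $(1-t)\xi+th$, which is K\"ahler on $G$ for $0<t<1$. On $E$ we have $h_i^2=0$ and $h_ih_j=1$ for $i\neq j$. This intersection matrix is non-degenerate, so $r\geq3$ and the assertion follows from Theorem \ref{th:point}.

Now let $m=n-3\geq1$, and let $P$ be the hyperplane class of $\CP^m$. Denote by $F_n$ the intersection form of $X_n$, and by $\gamma_n$ the Hessian of $-\log F_n$. For $\alpha\in H^2(G,\R)$ and $s\in\R$, we have
\begin{align*}
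F_n(\alpha+sP)&=\big(c_1(G)+(m+1)P\big)(\alpha+sP)^n\\
&=\binom n3s^mF_3(\alpha)+(m+1)\binom n4s^{m-1}\alpha^4 .
\end{align*}
Let $\cK_G$ be the K\"ahler cone of $G$. For $\lambda>0$, the linear map $(\alpha,s)\mapsto\alpha+\lambda sP$ sends $\cK_G\times\R^+$ onto an open subset of the K\"ahler cone of $X_n$. As $\lambda\to\infty$, the polynomials $\lambda^{-m}F_n(\alpha+\lambda sP)$ converge to $\binom n3s^mF_3(\alpha)$. Hence the pull-backs of $\gamma_n$ converge, smoothly on compact subsets of $\cK_G\times\R^+$, to the product metric
$$
\gamma_3+m\,\frac{ds^2}{s^2}.
$$
Thus every sectional curvature of $\gamma_3$ at a point of $\cK_G$ is a limit of sectional curvatures of $\gamma_n$. The classes $H-tE$ lie in $\cK_G$. So, by the proof of Theorem \ref{th:point} and by Lemma \ref{lem:log}, the sectional curvature of $\gamma_n$ is unbounded above and below. Applying Lemma \ref{lem:log} to $X_n$, we see that the same is true of the Hodge metric. By connectedness, its curvature takes every real value.
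\end{proof}

\begin{remark}
For $X_3$ the curvature in \eqref{eq:negative} has a closed form. The space $W_0$ is the plane of classes $w=\sum c_ih_i$ with $\sum c_i=0$, and
$$
E^3=6,\qquad Hw^2=-3\sum c_i^2,\qquad Ew^2=-\sum c_i^2,\qquad w^3=12\,c_1c_2c_3 .
$$
By \eqref{eq:K}, the curvature of this plane at $H-tE$ is
$$
-\frac94+\frac{3(3-t^3)}{2(3-t)^2}\left(\frac12-\frac1{6t}+\frac{16}{3(3-t)}\right)=-\frac1{12\,t}+O(1).
$$
\end{remark}

\section{Threefolds with $h^{1,1}=3$}\label{sec:three}

If $h^{1,1}\leq2$, then $\cK_1$ has no tangent $2$-planes. Theorem \ref{th:point}\,(2) requires $h^{1,1}\geq4$, because $H$ restricts to zero on $E$. In this section we show that the lower bound also fails in the remaining case.

\subsection{Curves of $A_2$-singularities}\label{sec:A2}

Let $\mu_3$ be the group of cube roots of unity. We consider a projective orbifold $Y$ of dimension $3$, with trivial canonical bundle, such that $H^2(Y,\R)$ is spanned by classes of divisors. We assume that its singular locus is a disjoint union of smooth rational curves, and that along each such curve $C$ there are orbifold charts modelled on $\C^3/\mu_3$, where
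$$
\zeta\cdot(z,x,y)=(z,\zeta x,\zeta^2y),
$$
with $\mu_3$-equivariant transition maps. The directions $\partial_x$ and $\partial_y$ define orbifold line bundles $N_1$ and $N_2$ along $C$. Their cubes are ordinary line bundles on $C$, and we put $\nu_i=\frac13\deg N_i^{\otimes3}$.

Let $X$ be the blow-up of $Y$ along its reduced singular locus. Locally over $C$, it is the product of a disc with the minimal resolution of the $A_2$-singularity $\C^2/\mu_3$. Hence $X$ is a projective manifold with trivial canonical bundle. Also $\pi_1(X)\cong\pi_1(Y)$, as for any resolution of quotient singularities \cite[Theorem 7.8]{Ko}.

Over $C$ there are two exceptional surfaces $E_1,E_2$. They are $\CP^1$-bundles over $C$ and meet transversally along a common section $\Gamma$. We write $U_C=\R E_1\oplus\R E_2$. The classes $E_1,E_2$ restrict to a basis of the second cohomology of each exceptional fibre, so the Leray spectral sequence gives
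\begin{equation}\label{eq:split}
V=H^2(X,\R)=H^2(Y,\R)\oplus\bigoplus_CU_C .
\end{equation}
The following intersection numbers are familiar from five-dimensional $\mathrm{SU}(3)$ gauge theory \cite{IMS}.

\begin{lemma}\label{lem:numbers}
For $w,w'\in H^2(Y,\R)$ we have
$$
ww'E_i=0,\qquad wE_i^2=-2\,w\cdot C,\qquad wE_1E_2=w\cdot C,\qquad E_i^3=8 .
$$
The numbers $a=E_1^2E_2$ and $b=E_1E_2^2$ satisfy $a+b=-2$ and, with a suitable labelling of the two surfaces,
$$
a=2\nu_2-\nu_1,\qquad b=2\nu_1-\nu_2 .
$$
\end{lemma}

\begin{proof}
The class $w|_{E_i}$ is $w\cdot C$ times the class of a fibre. A fibre of $E_i$ has intersection number $-2$ with $E_i$ and $1$ with the other surface. This gives the first three formulae. By adjunction, $E_i|_{E_i}$ is the canonical class of a Hirzebruch surface, whose square is $8$. Also by adjunction, the normal bundle of the rational curve $\Gamma$ has degree $a+b=-2$.

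Near $\Gamma$, the resolution has local coordinates $z$, $p_1=y^2/x$ and $p_2=x^2/y$, and we label the surfaces so that $E_i=\{p_i=0\}$. An equivariant change of chart has the form
$$
x'=\alpha x+\beta y^2,\qquad y'=\gamma y+\epsilon x^2,
$$
where $\alpha,\beta,\gamma,\epsilon$ are invariant functions and $\alpha\gamma\neq0$ along $C$. Then
$$
p_1'=p_1\,\frac{(\gamma+\epsilon p_2)^2}{\alpha+\beta p_1},
$$
so $p_1'/p_1=\gamma^2/\alpha$ along $\Gamma$. Thus $\cO(E_1)|_\Gamma\cong N_2^{\otimes2}\otimes N_1^{-1}$, and its degree is $a=2\nu_2-\nu_1$. The formula for $b$ follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:A2}
Let $H\in H^2(Y,\R)$ be an ample class such that $Q_H$ is non-degenerate on $H^2(Y,\R)$. Then $H$ satisfies the hypotheses of Lemma \ref{lem:nef} on $X$, and the decomposition \eqref{eq:split} is $Q_H$-orthogonal. If $C$ is a singular curve of $Y$ and $\delta=H\cdot C$, then
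\begin{equation}\label{eq:A2}
K_H(E_1,E_2)=-\frac94+\frac{H^3\,\la C,C\ra_H}{4\delta^2}-\frac{(8+ab)\,H^3}{12\,\delta^3},
\end{equation}
where $C$ is viewed as a linear form on $H^2(Y,\R)$, extended by zero on the other summands. In particular, if $b_2(Y)=1$, then
\begin{equation}\label{eq:A2one}
K_H(E_1,E_2)=-2-\frac{(8+ab)\,H^3}{12\,\delta^3}.
\end{equation}
\end{proposition}

\begin{proof}
The class $H$ is nef on $X$ and $H^3>0$. By Lemma \ref{lem:numbers}, the decomposition is orthogonal, and $E_1,E_2$ are primitive for $H$. The matrix of $Q_H$ on $U_C$ and its inverse are
$$
-\delta\begin{pmatrix}2&-1\\-1&2\end{pmatrix}
\qquad\text{and}\qquad
-\frac1{3\delta}\begin{pmatrix}2&1\\1&2\end{pmatrix}.
$$
Hence $Q_H$ is non-degenerate on $V$, and $\Delta_H(E_1,E_2)=3\delta^2$.

The linear forms $E_1^2$, $E_2^2$, $E_1E_2$ restrict on $H^2(Y,\R)$ to $-2C$, $-2C$, $C$. Their values on the basis $E_1,E_2$ of $U_C$ are $(8,a)$, $(b,8)$, $(a,b)$, and they vanish on the remaining summands. Using $a+b=-2$, we obtain
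\begin{align*}
\la E_1^2,E_2^2\ra_H&=4\la C,C\ra_H-\frac{32+ab}{3\delta},\\
\la E_1E_2,E_1E_2\ra_H&=\la C,C\ra_H-\frac{8-2ab}{3\delta}.
\end{align*}
So $R_H(E_1,E_2)=3\la C,C\ra_H-(8+ab)/\delta$, and \eqref{eq:A2} follows from \eqref{eq:K}. If $b_2(Y)=1$, then $\la C,C\ra_H=\delta^2/H^3$, which gives \eqref{eq:A2one}.
\end{proof}

\subsection{A weighted complete intersection}

In view of \eqref{eq:A2one}, we look for an orbifold of large degree with a single singular curve, of small degree and with $\nu_1$ close to $\nu_2$.

\begin{theorem}\label{th:rank-three}
Let $Y\subset\mathbb{P}(1,1,2,2,3,3)$ be a general complete intersection of degrees $4$ and $8$, and let $X$ be the blow-up of its reduced singular locus. Then $X$ is a Calabi--Yau threefold with $h^{1,1}=3$ and negative Aronhold invariant. The curvature of $\cK_1$ is everywhere less than $-\frac94$, and it takes values arbitrarily close to $-18$.
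\end{theorem}

\begin{proof}
Let $x_0,x_1,y_0,y_1,z_0,z_1$ be coordinates of weights $1,1,2,2,3,3$, and let $\widehat Y=\{f_4=f_8=0\}\subset\C^6$ be the affine cone over $Y$. The base locus of the polynomials of degree $4$, and also of those of degree $8$, is the plane $\Pi=\{x=y=0\}$. By Bertini's theorem, $\widehat Y$ is smooth away from $\Pi$. Along $\Pi$ we have, for degree reasons,
\begin{equation}\label{eq:diff}
df_4=l_0(z)\,dx_0+l_1(z)\,dx_1,\qquad df_8=q_0(z)\,dy_0+q_1(z)\,dy_1,
\end{equation}
where $l_0,l_1$ are general linear forms and $q_0,q_1$ are general quadratic forms. These differentials are independent for $z\neq0$. So $\widehat Y$ is a $4$-dimensional complete intersection which is singular only at the origin.

The link of $\widehat Y$ is therefore $2$-connected \cite{Ha}. As $Y$ is its quotient by a circle acting with finite stabilisers, $Y$ is simply connected and $b_2(Y)=1$. The sum of the weights equals the sum of the degrees, so the canonical bundle of $Y$ is trivial.

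A point of $\C^6\setminus\{0\}$ has non-trivial stabiliser in $\C^*$ only if $x=z=0$ or $x=y=0$. In the first case $f_4$ and $f_8$ restrict to general binary forms in $y$, and these have no common zero. Thus the singular locus of $Y$ is the curve $C=(\Pi\setminus\{0\})/\C^*\cong\CP^1$, and the stabiliser along it is $\mu_3$. By \eqref{eq:diff}, the orbifold normal bundle of $C$ is the sum of
\begin{align*}
N_1&=\ker\big(\cO(1)^{\oplus2}\to\cO(4)\big)\cong\cO(-2),\\
N_2&=\ker\big(\cO(2)^{\oplus2}\to\cO(8)\big)\cong\cO(-4),
\end{align*}
where $\cO(k)$ is the restriction of the orbifold line bundle of weight $k$. An element $\zeta\in\mu_3$ acts on $N_1$ by $\zeta$ and on $N_2$ by $\zeta^2$. Hence we are in the situation of Subsection \ref{sec:A2}. In particular $X$ is simply connected, and by \eqref{eq:split} it has $h^{1,1}=3$ and $h^{2,0}=0$.

Let $H=c_1(\cO(3))$. Since $z_0,z_1$ are homogeneous coordinates on $C$, we have
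$$
\delta=H\cdot C=1,\qquad H^3=3^3\cdot\frac{4\cdot8}{1\cdot1\cdot2\cdot2\cdot3\cdot3}=24 .
$$
Moreover $\nu_1=-\frac23$ and $\nu_2=-\frac43$, so $a=-2$ and $b=0$ by Lemma \ref{lem:numbers}. Now \eqref{eq:A2one} gives
$$
K_H=-2-\frac{8\cdot24}{12}=-18 .
$$
By Lemma \ref{lem:nef}, this is a limit of values of the curvature of $\cK_1$. In the basis $H,E_1,E_2$ we have $\det Q_H=72$, so \eqref{eq:aronhold} yields $S=-567$. Using \eqref{eq:aronhold} again, $K_\omega<-\frac94$ for every $\omega\in\cK$.
\end{proof}

\begin{remark}
Explicitly, the cubic form of $X$ is
$$
(sH+t_1E_1+t_2E_2)^3=24s^3-6s\,(t_1^2-t_1t_2+t_2^2)+8t_1^3-6t_1^2t_2+8t_2^3 .
$$
Substituting its coefficients in the classical expression for $S$, as given in \cite[Section 3]{To}, confirms the value $S=16+192-8-768+1=-567$.
\end{remark}

\subsection{Blow-ups of hypersurfaces}

Without the Calabi--Yau condition, no constant bounds the curvature below for all threefolds with $h^{1,1}=3$.

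\begin{proposition}\label{prop:line}
For each $d\geq5$ there is a smooth projective threefold with $b_2=h^{1,1}=3$ for which the curvature of $\cK_1$ takes values arbitrarily close to $-2-\frac14d(d-4)$.
\end{proposition}

\begin{proof}
Let $Y\subset\CP^4$ be the hypersurface
$$
x_2x_0^{d-1}+x_3x_1^{d-1}+x_4x_0^2x_1^{d-3}+f=0,
$$
where $f$ is a general form of degree $d$ in the ideal $(x_2,x_3,x_4)^2$. It is smooth along the line $C=\{x_2=x_3=x_4=0\}$, and elsewhere by Bertini's theorem. The normal bundle $N$ of $C$ in $Y$ is the kernel of a surjection $\cO(1)^{\oplus3}\to\cO(d)$, so it has degree $3-d$. The vector $(0,x_0^2,-x_1^2)$ spans a subbundle $\cO(-1)\subset N$.

Blow up $C$, with exceptional surface $E$. Then $E^3=d-3$, and the subbundle defines a section $\Gamma\subset E$ with $E\cdot\Gamma=-1$. Let $X$ be obtained by further blowing up $\Gamma$. Denote by $H$ the pull-back of the hyperplane class, by $u$ the pull-back of $E$, and by $v$ the class of the second exceptional surface. These form a basis of $H^2(X,\R)$, in which $Q_H=\mathrm{diag}(d,-1,-1)$. Also
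$$
u^3=d-3,\qquad u^2v=0,\qquad uv^2=-E\cdot\Gamma=1 .
$$
Hence $\la u^2,v^2\ra_H=\frac1d-(d-3)$ and $\la uv,uv\ra_H=-1$. By \eqref{eq:K}, we get $K_H=-2-\frac14d(d-4)$. Since $H$ is nef, Lemma \ref{lem:nef} completes the proof.
\end{proof}

We do not know whether the curvature can be unbounded below on a single threefold with $h^{1,1}=3$.

\section{The scalar curvature}\label{sec:scalar}

In the proof of Theorem \ref{th:point}, the positive curvature is of order $t^{-2}$ and the negative curvature only of order $t^{-1}$. One might therefore hope that a lower bound survives for the Ricci curvature, or at least for the scalar curvature. To exclude this, we let the singular curves of Subsection \ref{sec:A2} shrink to points.

Consider $\CP^1\times\CP^5$, with coordinates $[t_0:t_1]$ and $[x_0:x_1:y_0:y_1:z_0:z_1]$, and let $\zeta\in\mu_3$ act by $(t,x,y,z)\mapsto(t,x,\zeta y,\zeta^2z)$. Let $Z$ be the invariant subvariety defined by the vanishing of
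$$
f_1=t_0y_0+t_1y_1,\qquad f_2=t_0q_0+t_1q_1,\qquad f_3 .
$$
Here $q_0,q_1$ are general linear combinations of the monomials $x_iz_j$ and $y_iy_j$, and $f_3$ is a general invariant cubic form in $x,y,z$.

\begin{theorem}\label{th:scalar}
The blow-up $X$ of $Z/\mu_3$ along its reduced singular locus is a Calabi--Yau threefold with $h^{1,1}=14$. The scalar curvature of $\cK_1$, and hence also its Ricci curvature, is unbounded below.
\end{theorem}

\begin{proof}
The fixed locus of $\mu_3$ in $\CP^5$ consists of the three lines $\ell_x,\ell_y,\ell_z$ on which only the indicated coordinates are non-zero. The hypersurface $\{f_1=0\}$ is smooth, and $f_2$ moves in a linear system with base locus $\CP^1\times(\ell_x\cup\ell_z)$. Along $\CP^1\times\ell_x$ we have
\begin{equation}\label{eq:diff2}
df_1=t_0\,dy_0+t_1\,dy_1,\qquad df_2=m_0\,dz_0+m_1\,dz_1,
\end{equation}
where $m_0,m_1$ are general bilinear forms in $t$ and $x$. These have two common zeros. The same holds along $\CP^1\times\ell_z$, with $x$ and $z$ interchanged. By Bertini's theorem, the fourfold $\{f_1=f_2=0\}$ is smooth outside a finite set. It also meets $\CP^1\times\ell_y$ in a finite set. The invariant cubics have no base points, so $Z$ is smooth and avoids both finite sets.

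By adjunction, $Z$ has trivial canonical bundle. It is cut out of the product of $\CP^1$ and a smooth cubic fourfold by two ample divisors. By the Lefschetz hyperplane theorem, $Z$ is simply connected and $H^2(Z,\R)$ is spanned by the hyperplane classes $P$ of $\CP^1$ and $L$ of $\CP^5$.

The fixed locus of $\mu_3$ in $Z$ consists of the six curves $\CP^1\times\{p\}$, where $p$ is a zero of $f_3$ on $\ell_x\cup\ell_z$. By \eqref{eq:diff2}, the normal bundle of each of them is the sum of two kernels of surjections $\cO^{\oplus2}\to\cO(1)$, and $\mu_3$ acts on these by its two non-trivial characters. In particular, $\mu_3$ preserves the holomorphic volume form. So $Y=Z/\mu_3$ is as in Subsection \ref{sec:A2}, with six singular curves $C$. For each of them
$$
\nu_1=\nu_2=-1,\qquad a=b=-1,\qquad P\cdot C=1,\qquad L\cdot C=0 .
$$
As $\mu_3$ has fixed points, $Y$ is simply connected \cite{Ar}. By \eqref{eq:split}, $X$ is a Calabi--Yau threefold with $h^{1,1}=2+12$.

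The class of $Z$ is $(P+L)(P+2L)\cdot3L$. Dividing its intersection numbers by $3$, we find that on $Y$
$$
L^3=3,\qquad PL^2=2,\qquad P^2=0 .
$$
For $\delta>0$, the class $H=L+\delta P$ is ample on $Y$, with $H\cdot C=\delta$ and $H^3=3+6\delta$. The matrix of $Q_H$ in the basis $L,P$ has determinant $-4$. Thus Proposition \ref{prop:A2} applies. As $\delta\to0$, the form $\la\ ,\ \ra_H$ stays bounded on the dual of $H^2(Y,\R)$, and it is $O(\delta^{-1})$ on the dual of each $U_C$.

The primitive classes have an orthogonal basis consisting of $E_1+E_2$ and $E_1-E_2$ for each $C$, together with one class $w\in H^2(Y,\R)$. We normalise $w$ by $Q_H(w,w)=-1$, so that it stays bounded as $\delta\to0$. Pairs of basis vectors span planes of three kinds.
\begin{itemize}
\item On each of the six planes $U_C$, formula \eqref{eq:A2} gives $K_H=-\frac94\delta^{-3}+O(\delta^{-2})$.
\item Let $u\in U_C$ and $v\in U_{C'}$, with $C\neq C'$. Then $uv=0$, and only the summand $H^2(Y,\R)$ contributes to $\la u^2,v^2\ra_H$. So $R_H(u,v)=O(1)$, while $\Delta_H(u,v)$ is a positive constant times $\delta^2$. Hence $K_H(u,v)=O(\delta^{-2})$.
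\item For $u\in U_C$ we have $R_H(u,w)=O(\delta^{-1})$, while $\Delta_H(u,w)$ is a positive constant times $\delta$. Hence $K_H(u,w)=O(\delta^{-2})$.
\end{itemize}
The scalar curvature at $H$ is twice the sum of these sectional curvatures, which is $-27\,\delta^{-3}+O(\delta^{-2})$. The result now follows from Lemma \ref{lem:nef}.
\end{proof}

\section{Massey products on circle bundles}\label{sec:massey}

We end with a topological interpretation of the second term in \eqref{eq:K}. Let $X$ be a projective threefold and $\omega$ an integral K\"ahler class. Let $M\to X$ be a principal circle bundle with Euler class $\omega$, so that $M$ is a Sasakian $7$-manifold. We use the same symbol for a class on $X$, a closed form representing it, and their pull-backs to $M$. There is a connection form $\eta$ on $M$ with $d\eta=\omega$, and we orient $M$ so that $\int_M\eta\wedge\alpha=\int_X\alpha$ for all $6$-forms $\alpha$ on $X$.

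For $u,v\in V$, the hard Lefschetz theorem gives a unique $u\circ v\in V$ such that $uv=\omega\,(u\circ v)$. In particular, $u\wedge v$ is exact on $M$. If $u\wedge u=d\beta_{uu}$ and $u\wedge v=d\beta_{uv}$ on $M$, then the triple Massey product $\la u,u,v\ra$ is represented by $u\wedge\beta_{uv}-\beta_{uu}\wedge v$. Since $u\wedge v$ and $v\wedge v$ are exact, the number
$$
m(u,v)=\int_M(u\wedge\beta_{uv}-\beta_{uu}\wedge v)\wedge v
$$
does not depend on the choices. It is a component of the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}, and it vanishes if $M$ is formal. We compute it as in \cite{BFMT,MT}.

\begin{proposition}\label{prop:massey}
If $u,v\in V$ are linearly independent and primitive for $\omega$, then
$$
K_\omega(u,v)=-\frac94-\frac{\omega^3}{4}\,\frac{m(u,v)}{\Delta_\omega(u,v)} .
$$
In particular, $M$ is non-formal unless all the sectional curvatures at $\omega$ equal $-\frac94$.
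\end{proposition}

\begin{proof}
On $X$ we can write $u\wedge v=\omega\wedge(u\circ v)+d\sigma_{uv}$ for some $3$-form $\sigma_{uv}$. So we may take $\beta_{uv}=\eta\wedge(u\circ v)+\sigma_{uv}$, and similarly for $\beta_{uu}$. A $7$-form pulled back from $X$ is zero, hence
$$
m(u,v)=uv\,(u\circ v)-v^2\,(u\circ u).
$$
Since $\la uv,\phi\ra_\omega=\phi(u\circ v)$ for all $\phi\in V^*$, the right-hand side equals $-R_\omega(u,v)$. The formula follows from \eqref{eq:K}.
\end{proof}

Suppose finally that $X$ is simply connected and $b_2(X)=h^{1,1}(X)=3$. By the Gysin sequence, $H^2(M,\R)$ is identified with the plane of primitive classes. Comparing Proposition \ref{prop:massey} with \eqref{eq:aronhold}, we see that $m(u,v)$ has the sign of $-S$, for any basis $u,v$ of this plane and any choice of $\omega$. Thus the sign of the Aronhold invariant of $X$ is determined by the oriented homotopy type of $M$. For $\CP^1\times\CP^1\times\CP^1$, which is the base of the non-formal Sasakian manifold of \cite{BFMT}, we have $S=1$ and $m<0$. The Calabi--Yau threefold of Theorem \ref{th:rank-three} gives non-formal Sasakian $7$-manifolds with $m>0$.

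\end{document}
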